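# A one-lemma proof of the Klopsch–Vannacci embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klopsch and Vannacci proved that a profinite group with composition factors $S_1,S_2,\dots$ embeds in the infinitely iterated wreath product of $S_0,S_1,S_2,\dots$ in product action. We give a direct, self-contained proof of about a page. It lifts a homomorphism one level at a time and keeps track of one point and one subset, which exchange roles at each step. The same lemma gives their universal embedding corollary, and leads to a complete co-Hopfian criterion when the factors are non-abelian simple.

## 1. Introduction

Groups act on the right, and $e$ denotes an identity element. Let $S\le \operatorname{Sym}(\Omega)$ and $P\le\operatorname{Sym}(X)$, where $\Omega$ and $X$ are finite sets with at least two points. The wreath product $S\wr P$ consists of the pairs $(b,p)\in S^X\times P$, with multiplication
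$$(b,p)(b',p')=\bigl(y\mapsto b(y)\,b'(yp),\ pp'\bigr).$$
Its *product action* is the faithful action on functions $f\in\Omega^X$ given by
$$\bigl(f\cdot(b,p)\bigr)(yp)=f(y)\cdot b(y)\qquad(y\in X).$$

Given groups $S_n\le\operatorname{Sym}(\Omega_n)$ with $2\le|\Omega_n|<\infty$ for $n\ge0$, put
$$X_0=\Omega_0,\quad W_0=S_0,\qquad X_n=\Omega_n^{X_{n-1}},\quad W_n=S_n\wr W_{n-1}\le\operatorname{Sym}(X_n),$$
and let $W=\varprojlim W_n$. The main theorem of [1] and its corollary are as follows.

**Theorem A** (Klopsch–Vannacci). *Let $S_0,S_1,\dots$ be finite simple groups, possibly cyclic, each acting regularly on itself. Let $G$ be a profinite group with a series $G=G_1\triangleright G_2\triangleright\cdots$ of open subgroups such that $\bigcap_n G_n$ is trivial and $G_n/G_{n+1}\cong S_n$ for $n\ge1$. Then $G$ embeds in $W$ as a closed subgroup.*

**Corollary B** (Klopsch–Vannacci). *For every non-empty class $\mathcal X$ of finite simple groups there is a sequence of groups $S_n\in\mathcal X$, acting regularly, such that every countably based profinite group with composition factors in $\mathcal X$ embeds in $W$ as a closed subgroup.*

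### Previous work

Wilson [4] constructed hereditarily just infinite profinite groups that contain every countably based profinite group. Reid [3] gave a short proof that an earlier group of Lucchini has the same properties. Reid's embedding argument needs every finite group to embed in the simple factors, so it does not give Theorem A.

The only proof of Theorem A that I know of is the one in [1]. It has three stages.

1. The group $G$ acts on a coset tree, and so embeds in an iterated wreath product in *imprimitive* action.
2. "P-embeddings of degree $r$" are introduced, in which points are represented by disjoint blocks of size $r$. A P-embedding of degree at least $2$ is shown to induce another, of an imprimitive wreath product into one in product action. This involves constructing and counting sets of functions that are constant on exactly one block [1, Proposition 3.3].
3. This construction is iterated to compare the two infinite wreath products [1, Corollary 3.4].

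Corollary B then needs two further results about omitting levels [1, Lemma 4.2 and Proposition 4.3].

### What is new

Section 2 replaces all of these steps by one lemma, which maps $G$ directly into the groups $W_n$. It needs no tree, intermediate wreath product, system of blocks or counting. The induction starts from the trivial homomorphism, and omitting a level is a special case of the lemma.

The idea is that a *subset* of $X$ gives a *point* of $\Omega^X$, namely its indicator function, while a *point* of $X$ gives a *subset* of $\Omega^X$, consisting of functions that vanish there. The one borrowed ingredient is the classical Krasner–Kaloujnine cocycle [2], which also underlies stage 1 above. We verify the properties we need, so the proof quotes no embedding theorem.

Section 3 is not needed for Theorem A or Corollary B. It uses the same lemma to strengthen the co-Hopfian results of [1].

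## 2. The proof

Let $G$ be a profinite group, acting on $X$ through a continuous homomorphism $\varphi\colon G\to P\le\operatorname{Sym}(X)$. Say that $\varphi$ **marks** a subgroup $H\le G$ if there are a point $x\in X$ and a non-empty subset $A\subseteq X\setminus xG$ such that the stabiliser of $x$ and the setwise stabiliser of $A$ both lie in $H$. In that case $\ker\varphi\le H$.

**Lemma.** *Suppose that $\varphi$ marks an open subgroup $H$. Let $\pi\colon H\to S\le\operatorname{Sym}(\Omega)$ be a continuous homomorphism, and let $K$ be the stabiliser in $H$ of a point of $\Omega$. Then $\varphi$ lifts to a continuous homomorphism $\varphi'\colon G\to S\wr P\le\operatorname{Sym}(\Omega^X)$ that marks $K$.*

*Proof.* Call the given point $0$, and call some other point of $\Omega$ by the name $1$. Take $x$ and $A$ as in the definition, and put $Z=X\setminus xG$.

**The lift.** Choose a right transversal $T\ni e$ for $H$ in $G$, and set $\rho(ht)=\pi(h)$ for $h\in H$ and $t\in T$. The map $\rho\colon G\to S$ is continuous, extends $\pi$, and satisfies $\rho(hg)=\pi(h)\rho(g)$ for $h\in H$ and $g\in G$. Define $c\colon X\times G\to S$ by
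$$c(xu,g)=\rho(u)^{-1}\rho(ug)\quad(u\in G),\qquad\qquad c(z,g)=e\quad(z\in Z).$$
This is well defined: if $xu'=xu$, then $u'=hu$ with $h\in H$, and the factors $\pi(h)$ cancel. The identity $c(y,g)\,c(yg,g')=c(y,gg')$ holds by telescoping. Hence
$$\varphi'(g)=\bigl(c(\,\cdot\,,g),\ \varphi(g)\bigr)$$
is a continuous homomorphism lifting $\varphi$. The resulting action of $G$ on $\Omega^X$ is
$$(fg)(yg)=f(y)\cdot c(y,g). \tag{$*$}$$
Note that $c(x,h)=\pi(h)$ for $h\in H$.

**The new point and subset.** Put
$$x'=\text{the indicator function of }A,\qquad A'=\{f\in\Omega^X : f=0\text{ on }Z\cup\{x\}\}.$$
The set $A'$ is non-empty. For $g\in G$ there are three things to check.

* *We have $x'g\notin A'$.* By $(*)$, the function $x'g$ agrees on $Z$ with the indicator function of the non-empty set $Ag\subseteq Z$. So it does not vanish on $Z$.

* *If $x'g=x'$, then $g\in K$.* Restricting to $Z$ gives $Ag=A$, so $g\in H$. Since $x'$ vanishes on $xG$, equation $(*)$ with $f=x'$ and $y=x$ reads $0=0\cdot\pi(g)$.

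* *If $A'g=A'$, then $g\in K$.* By $(*)$, all members of $A'g$ take the same value $0\cdot c(x,g)$ at $xg$. The only point of $xG$ at which all members of $A'$ agree is $x$, where they take the value $0$. So $xg=x$, whence $g\in H$ and $0\cdot\pi(g)=0$.

Thus $\varphi'$ marks $K$. ∎

**Theorem 1.** *Let $G=G_1\ge G_2\ge\cdots$ be open subgroups of a profinite group $G$, with trivial intersection. Suppose that, for each $n\ge1$, the group $G_n$ acts on $\Omega_n$ through a continuous homomorphism $\pi_n\colon G_n\to S_n$, with $G_{n+1}$ as a point stabiliser. Then $G$ embeds in $W$ as a closed subgroup.*

*Proof.* The trivial homomorphism $\varphi_0\colon G\to W_0$ marks $G_1=G$: take any $x\in X_0$ and $A=X_0\setminus\{x\}$. By the Lemma, it lifts successively to continuous homomorphisms $\varphi_n\colon G\to W_n$ marking $G_{n+1}$. Their limit $G\to W$ is continuous, and it is injective because its kernel lies in $\bigcap_n G_n$. As $G$ is compact, it is a topological isomorphism onto a closed subgroup. ∎

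*Proof of Theorem A.* Apply Theorem 1 to the quotient maps $\pi_n\colon G_n\to G_n/G_{n+1}\cong S_n$. The action of $S_n$ is regular, so every point stabiliser in $G_n$ is $\ker\pi_n=G_{n+1}$. ∎

*Proof of Corollary B.* The class $\mathcal X$ contains only countably many isomorphism types. Choose $(S_n)$ so that each of them occurs infinitely often. Given $G$, repeat terms in a composition series so that each $G_n/G_{n+1}$ is either trivial or isomorphic to $S_n$. Apply Theorem 1, with $\pi_n$ the trivial map or the quotient map accordingly. ∎

## 3. A by-product: the co-Hopfian property

A profinite group is *co-Hopfian* if it is not isomorphic to a proper closed subgroup of itself. By [1, Theorem C], $W$ is not co-Hopfian if the $S_n$ are non-trivial and almost all of them are *permutationally* isomorphic to subgroups of later terms. A converse for minimal simple groups is stated in [1, Corollary D]. We show that abstract embeddings suffice, and prove the converse for all non-abelian simple groups. Part (b) adapts the argument for [1, Corollary D].

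**Theorem 2.** *Let all $S_n$ be non-trivial.*

*(a) If all but finitely many $S_n$ embed, as abstract groups, in a later term, then $W$ is not co-Hopfian.*

*(b) If all $S_n$ are non-abelian simple, then the converse holds.*

*Proof.* Put $N_n=\ker(W\to W_n)$, so that $N_{n-1}/N_n\cong S_n^{X_{n-1}}$. The inclusions $p\mapsto(e,p)$ of the top groups give $W_0\le W_1\le\dots\le W$.

(a) Choose $m$ such that every $S_j$ with $j>m$ embeds in a later term, and hence in infinitely many. Let $\varphi$ be the composite $W\to W_m\le W_{m+2}$.

We first show that $\varphi$ marks $N_m$. Write $\mathcal P$ for the power set. Taking indicator functions twice embeds $\mathcal P(\mathcal P(X_m))$ in $X_{m+2}$, compatibly with the action of $W_m$. Let $C$ be a maximal chain of subsets of $X_m$. Then $C$ and $D=C\setminus\{\varnothing\}$ have trivial stabilisers in $W_m$, and they lie in different orbits because their sizes differ. So we may take $x=C$ and $A=\{D\}$.

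Refine $N_m>N_{m+1}>\cdots$ to a series $N_m=H_1\triangleright H_2\triangleright\cdots$ whose factors are groups $S_j$ with $j>m$. Now lift $\varphi$ level by level. Suppose that the subgroup currently marked is $L$, where $H_i\ge L>H_{i+1}$. Apply the Lemma with trivial $\pi$, which leaves $L$ marked, until the next level $n$ is one for which $H_i/H_{i+1}$ embeds in $S_n$. At that level use
$$\pi\colon L\to H_i/H_{i+1}\hookrightarrow S_n$$
and a point moved by $\pi(L)$. The new marked subgroup $K$ satisfies $L>K\ge H_{i+1}$.

All indices are finite, so every $H_i$ is eventually marked. The limit is therefore a continuous injective homomorphism $W\to W$. It is not surjective, since it lifts the non-surjective map $\varphi$.

(b) Suppose that infinitely many $S_n$ embed in no later term, and let $\psi\colon W\to W$ be a continuous injective homomorphism. Fix such an $n\ge1$, and put $M=W_n\cap\psi^{-1}(N_n)$, a normal subgroup of $W_n$.

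Suppose that $M$ is non-trivial. The base group $B=S_n^{X_{n-1}}$ has trivial centraliser in $W_n$, because $S_n$ has trivial centre and $W_{n-1}$ permutes the factors faithfully. So $M\cap B\ge[M,B]$ is a non-trivial normal subgroup of $B$, and therefore contains one of its simple factors. Applying $\psi$ gives a subgroup $R\cong S_n$ of $N_n$. Let $k>n$ be least with $R\not\le N_k$. Being simple, $R$ embeds in $N_{k-1}/N_k\cong S_k^{X_{k-1}}$, and hence in $S_k$. This contradicts the choice of $n$.

Thus $M$ is trivial. So $\psi$ induces an injection, and hence a bijection, $W_n\to W/N_n\cong W_n$. Therefore $\psi(W)N_n=W$ for infinitely many $n$, and the closed subgroup $\psi(W)$ equals $W$. ∎

**Remark.** The criterion in [1, Corollary D], as worded in the arXiv version, needs abstract rather than permutational isomorphism. For example, for each prime $p$, let the minimal simple group $\operatorname{PSL}_2(2^p)$ occur once in its regular action and infinitely often in its action on the projective line. No regular term is permutationally isomorphic to a subgroup of a later term, yet $W$ is not co-Hopfian by Theorem 2(a).
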